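# Schur–Weyl duality for the rook-Brauer algebra from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** DelMas and Halverson, and independently Martin and Mazorchuk, proved that for $n\ge k$ the rook-Brauer algebra $\mathsf{RB}_k(n+1)$ is the centralizer of $\mathsf O_n(\mathbb C)$ on $(\mathbb C\oplus\mathbb C^n)^{\otimes k}$. We give a short, self-contained proof by linear algebra. Its main step is that a traceless invariant tensor $T$ of order $m\ge 1$ satisfies $m\|T\|^2\ge 2m\|T\|^2$, and so is zero. The proof determines the centralizer for every $n$. It also proves, rather than assumes, the first fundamental theorem of invariant theory for the orthogonal group.

## 1. The theorem and earlier proofs

### Definitions

Fix $n\ge1$ and let $G=\mathsf O_n(\mathbb C)=\{g: gg^t=1\}$. Let $W=\mathbb C^n$ be its defining module, with basis $v_1,\dots,v_n$. Put $V=\mathbb Cv_0\oplus W$, where $G$ fixes $v_0$. The group acts diagonally on $V^{\otimes m}$.

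For a word $w\in\{0,\dots,n\}^m$, write $v_w=v_{w_1}\otimes\cdots\otimes v_{w_m}$, and write tensors as $T=\sum_w T(w)v_w$. Let $\langle\ ,\ \rangle$ be the Hermitian inner product for which the $v_w$ are orthonormal. The symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise.

A *partial matching* is a graph in which every vertex has degree at most one. A partial matching $d$ on $\{1,\dots,m\}$ defines a tensor $\delta_d\in V^{\otimes m}$ by
$$
\delta_d(w)=\prod_{\{i,j\}\text{ an edge of }d}[w_i=w_j]\ \prod_{i\text{ isolated in }d}[w_i=0].
$$

A *rook-Brauer diagram* is a partial matching on $2k$ vertices, drawn as a top row and a bottom row of $k$ vertices each. These diagrams form a basis of the algebra $\mathsf{RB}_k(x)$. To multiply $d_1$ by $d_2$, stack $d_1$ above $d_2$, identifying the two rows that meet. Then
$$d_1d_2=x^{c}d_3,$$
where $c$ is the number of cycles in the middle row, and $d_3$ joins two outer vertices exactly when a path in the stack joins them.

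Let $\pi(d)\in\operatorname{End}(V^{\otimes k})$ be the matrix whose $(u,w)$ entry is $\delta_d(u,w)$, where the word $u$ labels the top row and $w$ labels the bottom row. Extend $\pi$ linearly. This is the action defined in [dMH].

**Theorem.** *Let $n,k\ge1$.*

**(a)** *The map $\pi:\mathsf{RB}_k(n+1)\to\operatorname{End}(V^{\otimes k})$ is an algebra homomorphism with image $\operatorname{End}_G(V^{\otimes k})$.*

**(b)** *It is injective if and only if $n\ge k$. In particular,*
$$\mathsf{RB}_k(n+1)\cong\operatorname{End}_{\mathsf O_n(\mathbb C)}(V^{\otimes k})\qquad\text{for } n\ge k.$$

**(c)** *The centralizer of $\pi(\mathsf{RB}_k(n+1))$ is the span of the operators $g^{\otimes k}$, $g\in G$.*

For $n\ge k$ this is the Schur–Weyl duality of [dMH], the main theorem of that paper. The seminormal matrices in Section 4 of [dMH] are a separate construction, which we do not treat.

### Earlier proofs

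DelMas and Halverson [dMH] show that $\pi$ embeds the algebra in the centralizer when $n\ge k$, and then compare dimensions. The comparison uses the classification of the irreducible $\mathsf O_n$-modules, their tensor product rule, and a Robinson–Schensted type bijection between diagrams and pairs of paths in a Bratteli diagram. Martin and Mazorchuk [MM, Theorem 21] obtained the duality independently. They define the action through a presentation, and they also use a dimension count based on the representation theory of $\mathsf O_n$.

A quicker route is to expand $(\mathbb Cv_0\oplus W)^{\otimes 2k}$ and quote the first fundamental theorem (FFT) for $\mathsf O_n$ on each summand. The FFT says that the invariants in $W^{\otimes m}$ are spanned by the tensors of perfect matchings; it also underlies Brauer's duality [Br]. This route moves the difficulty into the FFT, whose known proofs include the following.

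| Proof of the FFT | Main tools |
|---|---|
| Weyl [We] | Capelli identities and induction on dimension |
| Atiyah–Bott–Patodi [ABP] | Reduction to the FFT for $\mathsf{GL}_n$ |
| Schrijver [Sc] | The FFT for $\mathsf{GL}_n$, Haar measure, Stone–Weierstrass |
| Dahlqvist [Da] | Moments of Brownian motion on compact groups |
| Mendes–Radeschi [MR] | Spherical harmonics, Stone–Weierstrass |

A recent elementary exposition through Weyl's polarization theorem is [DFK].

### What is new

The statement of the theorem is known: for $n<k$ it follows from classical invariant theory. The contribution is the proof of surjectivity. The dimension count, or alternatively the FFT, is replaced by the single inequality (4) below. No irreducible representations, tableaux, presentations, integration or results on $\mathsf{GL}_n$ are used.

Several ingredients are classical.

- Splitting off traces goes back to Weyl [We, Ch. V]. Lehrer and Zhang [LZ] use traceless tensors to deduce the FFT for $\mathsf{SO}_n$ from that for $\mathsf O_n$.
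- Testing an invariant that is orthogonal to all the known ones is also the starting point of [MR].
- Identity (2) is part of the standard expression of the orthogonal Casimir operator in terms of Brauer diagrams; see [Na] and [Da]. Dahlqvist's proof starts from this expression and is the closest to ours.

The step I have not found in the literature is to combine (2) with the parity bound (3), which gives the vanishing at once. The remaining steps, in Section 4, are routine and are included for completeness. The checks of multiplicativity and injectivity there are shortened versions of those in [dMH].

## 2. A traceless invariant is zero

For $i\ne j$, the *contraction* $C_{ij}:V^{\otimes m}\to V^{\otimes(m-2)}$ applies the bilinear form $(v_a,v_b)\mapsto[a=b]$ to the factors $i$ and $j$.

**Lemma.** *Let $m\ge1$. If $T\in W^{\otimes m}$ is $G$-invariant and $C_{ij}T=0$ for all $i\neq j$, then $T=0$.*

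*Proof.* In this proof all letters lie in $\{1,\dots,n\}$. Let $e_{ab}\in\operatorname{End}(W)$ be the matrix unit sending $v_b$ to $v_a$. Let $e_{ab}^{(i)}$ denote its action on the $i$th factor of $W^{\otimes m}$, and put
$$E_{ab}=\sum_{i=1}^m e_{ab}^{(i)}.$$
The adjoint of $E_{ab}$ is $E_{ba}$.

*Rotations.* The matrices $\exp\big(s(e_{ab}-e_{ba})\big)$ lie in $G$, so they fix $T$. Differentiating at $s=0$ gives
$$E_{ab}T=E_{ba}T.\tag{1}$$

*Contractions.* Expand
$$\sum_{a,b}E_{ab}^2=\sum_{i,j}\ \sum_{a,b}e_{ab}^{(i)}e_{ab}^{(j)}.$$
For $i=j$ the inner sum is the identity, since $\sum_{a,b}e_{ab}^2=\sum_a e_{aa}=1$. For $i\ne j$ it acts on the factors $i,j$ by $v_p\otimes v_q\mapsto[p=q]\sum_a v_a\otimes v_a$. It therefore factors through $C_{ij}$ and kills $T$. Hence
$$\sum_{a,b}E_{ab}^2\,T=mT.\tag{2}$$

*Reflections.* Let $N_a(w)$ be the number of occurrences of the letter $a$ in $w$, so that $E_{aa}v_w=N_a(w)v_w$. The reflection $v_a\mapsto-v_a$ fixes $T$ and multiplies $v_w$ by $(-1)^{N_a(w)}$. So whenever $T(w)\ne0$, every $N_a(w)$ is even, and therefore $N_a(w)^2\ge2N_a(w)$. Since $\sum_aN_a(w)=m$,
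$$\sum_a\|E_{aa}T\|^2=\sum_w|T(w)|^2\sum_aN_a(w)^2\ \ge\ 2m\|T\|^2.\tag{3}$$

Using (2), (1) and (3) in that order, we obtain
$$
m\|T\|^2=\sum_{a,b}\langle E_{ab}T,E_{ba}T\rangle=\sum_{a,b}\|E_{ab}T\|^2\ \ge\ \sum_a\|E_{aa}T\|^2\ \ge\ 2m\|T\|^2.\tag{4}
$$
Thus $T=0$. ∎

## 3. The invariant tensors

**Proposition.** *For every $m\ge0$, the tensors $\delta_d$ span the space of $G$-invariants in $V^{\otimes m}$.*

*Proof.* The group fixes $v_0$, and it fixes $\sum_{a=0}^n v_a\otimes v_a$ because $gg^t=1$. Up to the order of its factors, $\delta_d$ is a tensor product of copies of these two tensors, so it is invariant.

It remains to show that an invariant $T$ orthogonal to every $\delta_d$ is zero. We use induction on $m$. The case $m=0$ holds because $\delta_\varnothing=1$.

Let $m\ge1$, and let $C_i:V^{\otimes m}\to V^{\otimes(m-1)}$ apply the linear form $v_a\mapsto[a=0]$ to the factor $i$. The group preserves the forms defining $C_i$ and $C_{ij}$, so $C_iT$ and $C_{ij}T$ are invariant.

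Let $C$ be one of the maps $C_i$, $C_{ij}$, and let $d'$ be a partial matching on the positions that remain after applying $C$. Let $d$ be $d'$ together with the isolated vertex $i$ or the edge $\{i,j\}$, respectively. Directly from the definitions,
$$\langle CT,\delta_{d'}\rangle=\langle T,\delta_d\rangle=0.$$
By induction, $CT=0$.

The equations $C_iT=0$ say that $T(w)=0$ whenever $w$ contains the letter $0$. Thus $T\in W^{\otimes m}$. Since also $C_{ij}T=0$ for all $i\ne j$, the Lemma gives $T=0$. ∎

Projecting onto $W^{\otimes m}$ kills each $\delta_d$ with an isolated vertex and leaves the tensors of perfect matchings. So we have also proved the FFT for $\mathsf O_n$, for all $n$ and $m$.

## 4. Proof of the theorem

### Part (a)

*The image.* Identify a matrix $M\in\operatorname{End}(V^{\otimes k})$ with the tensor $\sum_{u,w}M_{u,w}\,v_u\otimes v_w\in V^{\otimes 2k}$. Then $\pi(d)$ corresponds to $\delta_d$. If $R$ is the matrix of $g\in G$ on $V^{\otimes k}$, the action of $g$ on $V^{\otimes 2k}$ becomes
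$$M\mapsto RMR^t=RMR^{-1}.$$
So the invariant tensors correspond to $\operatorname{End}_G(V^{\otimes k})$. By the Proposition, this space is spanned by the $\pi(d)$.

*Multiplicativity.* The identity diagram acts as the identity. The $(u,w)$ entry of $\pi(d_1)\pi(d_2)$ is
$$\sum_z\delta_{d_1}(u,z)\,\delta_{d_2}(z,w).$$
Label the outer rows of the stack by $u$ and $w$. The sum counts the labellings $z$ of the middle row for which labels agree along all edges, and every vertex isolated in $d_1$ or in $d_2$ has label $0$.

This count is a product over the components of the stack. Each component is a cycle or a path, possibly a single vertex. An end of a path in the middle row is isolated in $d_1$ or $d_2$, so it forces the label $0$ along that path. The factors are therefore as follows.

- A path joining two outer vertices is an edge of $d_3$. It contributes $1$ if their labels agree, and $0$ otherwise.
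- A path with exactly one outer vertex is an isolated vertex of $d_3$. It contributes $1$ if that vertex has label $0$, and $0$ otherwise.
- A path inside the middle row contributes $1$.
- A cycle contributes $n+1$.

The product is $(n+1)^c\,\delta_{d_3}(u,w)$, which is the $(u,w)$ entry of $\pi(d_1d_2)$.

### Part (b)

Let $n\ge k$, and suppose $\sum_d\alpha_d\delta_d=0$ with some coefficient nonzero. Among the diagrams with $\alpha_d\ne0$, choose $d$ with the most edges. It has at most $k\le n$ edges. So we can form a word $w$ of length $2k$ by giving each edge its own nonzero letter, placed at both of its ends, and giving the isolated vertices the letter $0$.

If $\delta_{d'}(w)\ne0$, then $d'$ must join each vertex with a nonzero letter to the only other vertex with that letter. Hence $d'$ contains every edge of $d$. If also $\alpha_{d'}\ne0$, maximality gives $d'=d$. Evaluating the relation at $w$ now gives $\alpha_d=0$, a contradiction. So $\pi$ is injective.

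Now let $n<k$. For any words $u,w$ of length $k$, consider the $k\times k$ matrix with $(r,s)$ entry
$$[u_r=w_s]-[u_r=0][w_s=0]=\sum_{a=1}^n[u_r=a][w_s=a].$$
The right side shows that it has rank at most $n$, so its determinant is zero. Expanding the determinant using the left side gives a linear relation among the $\pi(d)$ in which the identity diagram has coefficient $1$. So $\pi$ is not injective.

### Part (c)

This is von Neumann's double commutant argument. Put $U=V^{\otimes k}$ and $N=\dim U$, and let $A$ be the span of the $g^{\otimes k}$. Then $A$ is a unital algebra. It is closed under adjoints, because $G$ is closed under conjugate transposition. By (a), the centralizer of $A$ is $B=\pi(\mathsf{RB}_k(n+1))$. In particular, $A$ centralizes $B$.

Conversely, let $f$ centralize $B$. Let operators on $U$ act componentwise on $U^{\oplus N}$, and let $\xi=(v_w)_w\in U^{\oplus N}$ list the basis of $U$. The subspace $A\xi$ is stable under $A$. So is its orthogonal complement, because $A$ is closed under adjoints.

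The orthogonal projection $P$ onto $A\xi$ therefore commutes with $A$. This means that its $N^2$ blocks lie in $B$, so $P$ also commutes with $f$. Hence
$$f\xi=fP\xi=Pf\xi\in A\xi.$$
Thus $f$ agrees with an element of $A$ on a basis of $U$, and $f\in A$. ∎

## 5. Semisimplicity

The semisimplicity statement that [dMH] derive from the duality follows as usual.

**Corollary.** *The algebra $\mathsf{RB}_k(x)$ is semisimple for every integer $x\ge k+1$, and for all but finitely many $x\in\mathbb C$.*

*Proof.* For $n\ge k$, the theorem identifies $\mathsf{RB}_k(n+1)$ with the algebra $B$ above. This algebra is closed under adjoints, since the adjoint of $\pi(d)$ is the matrix of $d$ with its two rows exchanged. If $y$ lies in the radical of $B$, then $y^*y$ is nilpotent and Hermitian, so $y=0$. Thus $B$ is semisimple.

A finite-dimensional complex algebra is semisimple exactly when the trace form of its regular representation is nondegenerate. In the diagram basis, the determinant of this form is a polynomial in $x$. It is nonzero at $x=k+1$, so it has finitely many roots. ∎
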